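\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jn}{J^{\mathrm{neum}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\rr}{\mathfrak r}
\newcommand{\toX}{\to_X}
\newcommand{\hJ}{\widehat{\mathbb J}}

\begin{document}

\title[Current large deviations for Kawasaki with Kac interaction]
{A short proof of the current large deviations for the boundary driven
Kawasaki process with Kac interaction}
\author{Claude}
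\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Mourragui's large deviation
principle for the current and the density of a lattice gas with Neumann Kac
interaction, in a cylinder with particle reservoirs at both ends. One
Feynman--Kac inequality supplies the replacement, energy and total variation
estimates. The lower bound is deduced from the upper bound and from one
explicit regularization by the heat semigroup. The proof applies to measurable
initial profiles, and shows that the energy condition in the rate functional
of the pair is redundant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A lattice gas placed between reservoirs of different densities carries a
current, and its stationary state is in general not explicit. Much of what is
known about such systems comes from the large deviations of their macroscopic
trajectories.

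The system studied here is an exclusion process in a cylinder of length
$2N+1$. The particles interact through a Kac potential $\jn$ of range $N$, at
inverse temperature $\beta$, and reservoirs impose a density $b(\cdot)$ at the
two ends. In the diffusive scale, the typical current at the density profile
$\rho$ is
\[
\dot{\mb J}^\beta(\rho)=-\nabla\rho+\beta\sigma(\rho)\nabla(\jn\star\rho),
\qquad \sigma(\rho)=2\rho(1-\rho).
\]
Mourragui \cite{m} proved that the integrated current and the density satisfy
a joint large deviation principle with speed $N^d$. Informally, a path with
$\partial_t\rho+\nabla\cdot\dot{\mb W}=0$ has the cost
\[
\mc J_T(\mb W,\rho)=\frac12\int_0^T\!\!\int
\frac{|\dot{\mb W}_t-\dot{\mb J}^\beta(\rho_t)|^2}{\sigma(\rho_t)}\,du\,dt ,
\]
which is in general not convex. Our aim is a simpler proof of this theorem.

The usual scheme goes back to \cite{kov}; see \cite[Chapter 10]{kl}. It was
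extended to currents in \cite{bdgjl,bl}, to non-convex functionals in
\cite{qrv,blm,flm}, and to the density of the present model in dimension one
in \cite{mo}. A recent application is \cite{mp}. One proves the
superexponential one-block and two-blocks estimates, and the hydrodynamic
limit of perturbed processes. An energy condition is built into the rate
functional, and lower semicontinuity is derived from a strong compactness
lemma. Finally, a path of finite cost is approximated by regular paths in
several stages, the first of which runs a parabolic equation forwards and then
backwards. The simplest versions of this approximation that we know are that
of \cite{flm}, adapted in \cite{m}, and that of \cite{bou}. Both keep the
successive stages.

Our proof rests on three observations.

\smallskip\noindent
(1) The only nonlinear local function that occurs is $\eta(x)\eta(y)$ for
neighbours $x,y$, and a telescoping sum replaces it by a function of the
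empirical measure. The replacement lemma, the boundary condition, the energy
estimate and the total variation bound then follow from a single inequality,
Lemma \ref{fk}. No block estimates are needed.

\smallskip\noindent
(2) Let $I(X)$ be the exponential decay rate of the probability of small
neighbourhoods of a path $X$. It is lower semicontinuous by definition, and
the upper bound says that $I\ge\mc J_T$. Since the exponential martingale of a
field $\mb V$ has mean one, equality holds at some path driven by $\mb V$
(Lemma \ref{exposed}). This removes the hydrodynamic limit of the perturbed
processes. Once $I=\mc J_T$ is known, lower semicontinuity needs no proof.

\smallskip\noindent
(3) To regularize a path we delay it by $\ve$ and apply the heat flow for a
time $\ve$. This one operation keeps the initial and boundary data, and makes
the driving field bounded in space. Jensen's inequality controls the cost
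(Proposition \ref{dens}), with no use of the energy.

\smallskip
Several ingredients are borrowed. The exponential martingales and the
equicontinuity estimate come from \cite{kov,bdgjl}. Lemma \ref{fk} is proved
by the computation behind the energy estimate of \cite[Lemma 3.3]{blm}.
Replacement by telescoping sums is familiar in fluctuation theory
\cite{gjs,jm}, and a total variation bound in dimension one is in \cite{bl}.
Observation (2) combines the local rate function of \cite[Section 4.1]{dz}
with the exposed point argument of the G\"artner--Ellis theorem. Dirichlet and
Neumann kernels are paired in one stage of the one-dimensional approximations
of \cite{blm,fgln}. The idea of approximating the driving field, used in Lemma
\ref{bounded}, is from \cite{flm}. What we add is the one-step regularization
(3), and an arrangement of the argument in which nothing else is required. The
method relies on the constant diffusivity, the quadratic mobility and the
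product geometry, and it does not cover the nonlinear diffusions of
\cite{flm,bou}.

Section \ref{sec2} describes the model and the results. Section \ref{sec3}
contains the microscopic estimates, and Section \ref{sec4} the linear equation
satisfied by paths of finite cost. The upper and lower bounds are proved in
Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7} treats the density
alone.

\section{Notation and Results}\label{sec2}

Let $d\ge2$, let $\Lambda=(-1,1)\times\bb T^{d-1}$, where $\bb T=\bb R/\bb Z$,
and let $\Gamma=\partial\Lambda$. On $\Gamma$, $dS$ is the surface measure and
$\mb n_1=\pm1$ is the first component of the outer normal. The discrete
cylinder is $\Lambda_N=\{-N,\dots,N\}\times(\bb Z/N\bb Z)^{d-1}$, with
boundary $\Gamma_N=\{x:x_1=\pm N\}$. The canonical basis is $e_1,\dots,e_d$.
The reservoir density $b$ is the restriction to $\Gamma$ of a $C^2$ function
$\theta:\oL\to(0,1)$.

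The Neumann Kac kernel of \cite{m} is
\[
\jn(u,v)=J(u,v)+J(u,v+2(1-v_1)e_1)+J(u,v-2(1+v_1)e_1),
\]
where $J$ is a translation invariant $C^1$ probability kernel of range one. As
in \cite{m}, $\jn$ is taken to be symmetric. The only other property we use is
that $\jn\in C^1(\oL\times\oL)$. Fix $\beta\ge0$. For a measure or a function
$\pi$ on $\oL$, set
\[
K\pi=(K_1\pi,\dots,K_d\pi)=\beta\,\nabla\!\int\jn(\cdot,v)\,\pi(dv).
\]
The linear operator $K$ is bounded from $L^2(\Lambda)$ to $C(\oL)^d$.

The energy of a configuration $\eta\in\{0,1\}^{\Lambda_N}$ is
\[
H_N(\eta)=-N^{-d}\sum_{x,y\in\Lambda_N}\jn(x/N,y/N)\,\eta(x)\eta(y).
\]
We index exchanges and boundary flips by one set $E_N$ of \emph{moves}. A move
$q$ has an outcome $\eta^q$, a rate $c_q(\eta)$, a sign $s_q(\eta)$ and a
position $u_q$.
\begin{itemize}
\item A bond $q=(x,x+e_k)$ of $\Lambda_N$ exchanges $\eta(x)$ and
$\eta(x+e_k)$. Here $u_q=x/N$,
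\[
c_q=\exp\{-\tfrac\beta2[H_N(\eta^q)-H_N(\eta)]\},\qquad
s_q=\eta(x)-\eta(x+e_k).
\]
The set of bonds in the direction $e_k$ is written $E_N^k$.
\item A site $q=x\in\Gamma_N$ replaces $\eta(x)$ by $1-\eta(x)$. Here
$u_q=x/N$,
\[
c_q=b(u_q)(1-\eta(x))+(1-b(u_q))\eta(x),\qquad s_q=2\eta(x)-1 .
\]
\end{itemize}
The process $(\eta_t)$ has generator
$\mf L_Nf(\eta)=N^2\sum_qc_q(\eta)[f(\eta^q)-f(\eta)]$. We write $\bb P_\eta$
and $\bb E_\eta$ when it starts from $\eta$.

The current $W^q_t$ starts from $0$ and jumps by $s_q(\eta_{t-})$ whenever the
move $q$ is performed. The empirical density and current are
\begin{gather*}
\pi^N_t=\pi^N(\eta_t)=N^{-d}\sum_x\eta_t(x)\delta_{x/N},\\
\mb W^N_t=N^{-d-1}\Big\{\sum_{k=1}^d\sum_{q\in E_N^k}W^q_t\,e_k\,\delta_{u_q}
+\sum_{q\in\Gamma_N}W^q_t\,e_1\,\delta_{u_q}\Big\}.
\end{gather*}

\subsection{The path space}
Let $\mc M$ be the space of finite signed measures on $\oL$, with the weak
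topology. Let $\mc F^1$ be the set of measures $\pi=\rho\,du$ with
$0\le\rho\le1$; we identify $\pi$ with $\rho$. Brackets $\la\cdot,\cdot\ra$
denote integration in space. Fix $T>0$ and put
$\Lambda_T=[0,T]\times\Lambda$.

The pair $X^N=(\mb W^N,\pi^N)$ belongs to $\mc D=D([0,T],\mc M^{d+1})$. The
Skorohod topology of $\mc D$ is generated by the Skorohod distances of
$(\la X_t,G_i\ra)_{i\le n}$, for finite families of continuous functions $G_i$
\cite{jak}. It is Hausdorff. It is metrizable on the set $\mc D_R$ of paths
for which the total variations of $\mb W_t$ and $\pi_t$ never exceed $R$ and
$3$, respectively. A sequence $X_n$ converges to a continuous path $X$ if and
only if $\la X_{n,t},G\ra\to\la X_t,G\ra$ uniformly in $t$, for every
continuous $G$. Within $\mc D_R$ this convergence is also uniform over compact
families of functions $G$.

\subsection{Large deviations}
We write $C^{n,l}$ for the functions on $[0,T]\times\oL$ with $n$ continuous
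derivatives in time and $l$ in space. A subscript $0$ means that the functions
vanish on $\Gamma$. Fix $\gamma\in\mc F^1$. Let $\mf A_\gamma$ be the set of
paths $X=(\mb W,\rho)$ in $D([0,T],\mc M^d\times\mc F^1)$ such that
\begin{equation}\label{cont}
\la\rho_t-\gamma,G\ra=\la\mb W_t,\nabla G\ra
\qquad\text{for all } t\le T,\ G\in C^1_0(\oL).
\end{equation}
For $X\in\mf A_\gamma$ and $\mb V\in(C^{1,1})^d$ put
\begin{align*}
\mb L_{\mb V}(X)&=\la\mb W_T,\mb V_T\ra-\int_0^T\Big\{\la\mb W_t,\partial_t\mb V_t\ra
+\la\rho_t,\nabla\cdot\mb V_t\ra-\int_\Gamma b\,\mb n_1V_1\,dS\Big\}dt\\
&\qquad-\int_{\Lambda_T}\sigma(\rho)\,\mb V\cdot K\rho,\\
\hJ_{\mb V}(X)&=\mb L_{\mb V}(X)-\frac12\int_{\Lambda_T}\sigma(\rho)|\mb V|^2,
\qquad\qquad \bb J_T(X)=\sup_{\mb V}\hJ_{\mb V}(X).
\end{align*}
The energy is
\[
\mc Q(\rho)=\sum_{k=1}^d\ \sup_{H\in C_c^\infty(\Lambda_T)}
\int_{\Lambda_T}\big\{\rho\,\partial_kH-2\sigma(\rho)H^2\big\}.
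\]
The rate functional $\mc J^\gamma_T(X)$ equals $\bb J_T(X)$ if
$X\in\mf A_\gamma$ and $\mc Q(\rho)<\infty$, and $+\infty$ otherwise.

\begin{theorem}\label{main}
Let $\gamma\in\mc F^1$, and let $\eta^N$ be configurations with
$\pi^N(\eta^N)\to\gamma$. If $\mc C\subset\mc D$ is closed and
$\mc U\subset\mc D$ is open, then
\begin{align*}
\limsup_{N\to\infty}N^{-d}\log\bb P_{\eta^N}[(\mb W^N,\pi^N)\in\mc C]
&\le-\inf_{\mc C}\mc J^\gamma_T,\\
\liminf_{N\to\infty}N^{-d}\log\bb P_{\eta^N}[(\mb W^N,\pi^N)\in\mc U]
&\ge-\inf_{\mc U}\mc J^\gamma_T .
\end{align*}
The functional $\mc J^\gamma_T$ is lower semicontinuous, has compact level
sets, and coincides with $\bb J_T$ on all of $\mf A_\gamma$.
\end{theorem}

The main theorem of \cite{m} consists of the two bounds and the lower
semicontinuity, for continuous $\gamma$. We also recover its consequence for
the density. For $\rho\in D([0,T],\mc F^1)$ and $F\in C^{1,2}_0$ let
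\begin{align*}
\ell_F(\rho)&=\la\rho_T,F_T\ra-\la\gamma,F_0\ra
-\int_{\Lambda_T}\big\{\rho\,(\partial_tF+\Delta F)+\sigma(\rho)\nabla F\cdot K\rho\big\}\\
&\qquad+\int_0^T\!\!\int_\Gamma b\,\mb n_1\partial_1F\,dS\,dt .
\end{align*}
If $\mc Q(\rho)<\infty$, set
$\mc I^\gamma_T(\rho)=\sup_F\{\ell_F(\rho)-\frac12\int_{\Lambda_T}\sigma(\rho)|\nabla F|^2\}$.
Set $\mc I^\gamma_T=+\infty$ on the rest of $D([0,T],\mc M)$.

\begin{theorem}\label{density}
Under the same assumptions, $\pi^N$ satisfies the large deviation principle in
$D([0,T],\mc M)$ with speed $N^d$ and rate functional $\mc I^\gamma_T$. This
functional is lower semicontinuous, and its level sets are compact.
\end{theorem}

In the proofs, $N$ is large and runs through an \emph{arbitrary} infinite set
$\bb S\subset\bb N$. We write $\bb P=\bb P_{\eta^N}$ and
$\bb E=\bb E_{\eta^N}$. For a sequence of events $B_N$ let
\[
\rr(B_N)=-\limsup_{N\in\bb S}N^{-d}\log\bb P(B_N).
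\]
Then $\rr(B_N\cup B'_N)=\min\{\rr(B_N),\rr(B'_N)\}$. Constants $C$ may depend
on $d,T,\beta,\jn,\theta$, but not on $N$.

\section{The exponential martingales and basic tools}\label{sec3}

\subsection{The exponential martingales}
For a bond $q=(x,x+e_k)$ we have
$\eta^q=\eta+s_q(\mb 1_{x+e_k}-\mb 1_x)$. Expanding the quadratic form $H_N$
gives, uniformly in $q$ and $\eta$,
\begin{equation}\label{rates}
c_q=1+N^{-1}s_q\,K_k\pi^N(u_q)+o(N^{-1}).
\end{equation}
Put $j_q=s_q$ for a bond, and $j_q=c_qs_q=\eta(x)-b(u_q)$ for a boundary site
$q=x$. In both cases
\begin{equation}\label{cj}
N|c_qs_q-j_q|\le C|s_q| .
\end{equation}

Given continuous functions $v_q(t)$, $q\in E_N$, the process
\begin{gather*}
M^v_t=\exp\Big\{\frac1N\sum_q\int_0^tv_q\,dW^q-\int_0^tA^v(r,\eta_r)\,dr\Big\},\\
\text{where}\quad A^v=N^2\sum_qc_q\big(e^{v_qs_q/N}-1\big),
\end{gather*}
is a martingale with mean one. It is the Girsanov density which multiplies the
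rate of each move $q$ by $e^{v_qs_q/N}$ \cite[Appendix 1]{kl}.

For $\mb V\in(C^{1,1})^d$, take $v_q=V_k(t,u_q)$ on $E^k_N$ and
$v_q=V_1(t,u_q)$ on $\Gamma_N$, and write $M^{\mb V}$ and $A^{\mb V}$. An
integration by parts in time gives
\begin{equation}\label{logM}
N^{-d}\log M^{\mb V}_T=\la\mb W^N_T,\mb V_T\ra
-\int_0^T\big\{\la\mb W^N_t,\partial_t\mb V_t\ra+N^{-d}A^{\mb V}(t,\eta_t)\big\}dt .
\end{equation}
By \eqref{rates}, a bond $q\in E^k_N$ contributes
$NV_ks_q+(V_kK_k\pi^N+\frac12V_k^2)s_q^2+o(1)$ to $A^{\mb V}$. Here and below,
functions of space are evaluated at $u_q$. A boundary site contributes
$NV_1j_q+O(1)$. After a summation by parts we obtain, uniformly in $t$ and
$\eta$,
\begin{equation}\label{expand}
\begin{aligned}
N^{-d}A^{\mb V}&=\la\pi^N,\nabla\cdot\mb V\ra-\int_\Gamma b\,\mb n_1V_1\,dS
+N^{1-d}\sum_{q\in\Gamma_N}(1-\mb n_1)V_1\,j_q\\
&\qquad+N^{-d}\sum_{k=1}^d\sum_{q\in E_N^k}
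\big(V_kK_k\pi^N+\tfrac12V_k^2\big)s_q^2+o(1).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{Abound}
|A^{\mb V}|\le C(\mb V)N^d .
\end{equation}

\subsection{A Feynman--Kac inequality}

\begin{lemma}\label{fk}
There is a constant $C_0$ with the following property. Let $a_q(t,\eta)$,
$q\in E_N$, be continuous in $t$ and satisfy $a_q(t,\eta^q)=a_q(t,\eta)$. Then
for all $\eta$ and all $t\le T$,
\[
\bb E_\eta\exp\int_0^t\sum_q\big(Na_qj_q-a_q^2s_q^2\big)(r,\eta_r)\,dr
\le e^{C_0N^d}.
\]
\end{lemma}

\begin{proof}
The function $g_q=a_qs_q$ changes sign under $\eta\mapsto\eta^q$. By
\eqref{cj}, and since $c_q\le3/2$,
\[
Na_qj_q-g_q^2\le U_q+C,\qquad\text{where}\quad U_q=c_q(Ng_q-g_q^2/2).
\]
As $|E_N|=O(N^d)$, it is enough to treat the potential $U=\sum_qU_q$.

Let $\nu$ be the Bernoulli product measure with densities $\theta(x/N)$. We
claim that
\begin{equation}\label{form}
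\la f,(\mf L_N+U)f\ra_{L^2(\nu)}\le CN^d\|f\|^2_{L^2(\nu)}
\qquad\text{for all } f.
\end{equation}
Fix $q$ and a pair $\{\eta,\eta^q\}$ of distinct configurations. Put
\[
p=\nu(\eta)c_q(\eta),\quad p'=\nu(\eta^q)c_q(\eta^q),\quad
\alpha=\sqrt p\,f(\eta),\quad\alpha'=\sqrt{p'}f(\eta^q),\quad g=g_q(\eta).
\]
The contribution of this move and this pair to the left side of \eqref{form}
is
\[
N^2\Big(\sqrt{\tfrac p{p'}}+\sqrt{\tfrac{p'}p}-2\Big)\alpha\alpha'
+\Big[Ng(\alpha^2-\alpha'^2)-N^2(\alpha-\alpha')^2
-\frac{g^2}2(\alpha^2+\alpha'^2)\Big].
\]
The square bracket is nonpositive, because
$Ng(\alpha^2-\alpha'^2)\le N^2(\alpha-\alpha')^2+g^2(\alpha+\alpha')^2/4$.
Moreover $p'/p=1+O(1/N)$ for a bond, and $p'=p$ for a boundary site. So the
first term is at most $C(\alpha^2+\alpha'^2)$, and summing proves
\eqref{form}.

Let $f_r(\eta)$ be the expectation of $\exp\int_r^tU$ given $\eta_r=\eta$. By
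the Feynman--Kac formula, $-\partial_rf_r=(\mf L_N+U)f_r$ and $f_t=1$. Hence
\eqref{form} and Gronwall's lemma give $\|f_0\|_{L^2(\nu)}\le e^{CTN^d}$. The
lemma follows because $\nu(\eta)\ge e^{-CN^d}$ for every $\eta$.
\end{proof}

The first application controls the total variation of the current. Let $w_q=1$
for bonds and $w_q=\sqrt N$ for boundary sites, so that
$\sum_qw_q^2=O(N^d)$. Set
\[
Z^N_t=N^{-d-1}\sum_qw_q|W^q_t|,\qquad Z^N_*=\sup_{t\le T}Z^N_t .
\]
If $Z^N_*\le R$, then $X^N\in\mc D_R$.

\begin{lemma}\label{tv}
We have $\rr(Z^N_*>R)\to\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Take $v_q=\pm2w_q$, with any choice of signs. By \eqref{cj} and Taylor's
formula, $A^v\le\sum_q(Nv_qj_q-v_q^2s_q^2)+CN^d$. The Cauchy--Schwarz
inequality and Lemma \ref{fk} give
\[
\bb E_\eta\exp\Big\{\frac1{2N}\sum_qv_qW^q_t\Big\}
\le\big(\bb E_\eta M^v_t\big)^{1/2}
\Big(\bb E_\eta\exp\int_0^tA^v\,dr\Big)^{1/2}\le e^{CN^d}.
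\]
Summing over the $2^{|E_N|}$ choices of signs, we get
$\bb E_\eta\exp(N^dZ^N_t)\le e^{C_1N^d}$. Thus
$\bb P_\eta(Z^N_t>R)\le e^{(C_1-R)N^d}$ for all $\eta$ and all $t\le T$.

For $R\ge C_1+1$ this bound is at most $1/2$. The strong Markov property at
the first time $Z^N$ exceeds $2R$, together with the triangle inequality,
yields
\[
\tfrac12\,\bb P(Z^N_*>2R)\le\bb P(Z^N_T>R)\le e^{(C_1-R)N^d}.\qedhere
\]
\end{proof}

\subsection{Replacement near a given path}
Let $\mc X$ be the set of continuous paths in $\mf A_\gamma$. In this
subsection we fix $X=(\mb W,\rho)\in\mc X$.

\begin{definition}
For real random variables $Y_N$ and $y\in\bb R$, we write $Y_N\toX y$ if, for
all $\delta,A>0$, there is an open set $O\ni X$ such that
\[
\rr\big(X^N\in O,\ |Y_N-y|>\delta\big)\ge A .
\]
\end{definition}

This relation is preserved by linear combinations. We use two more rules. The
first follows from Lemma \ref{tv}, and the second from the definition.
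\begin{itemize}
\item[(R1)] If the restriction of a measurable functional $\Phi$ to $\mc D_R$
is continuous at $X$ for all large $R$, then $\Phi(X^N)\toX\Phi(X)$.
\item[(R2)] Suppose that for all $\delta,A>0$ there are $Y'_N\toX y'$ with
$|y-y'|\le\delta$ and $\rr(|Y_N-Y'_N|>\delta)\ge A$. Then $Y_N\toX y$.
\end{itemize}

\begin{proposition}\label{repl}
For $g\in C([0,T]\times\oL)$ and $1\le k\le d$,
\begin{align}
N^{1-d}\int_0^T\sum_{q\in\Gamma_N}g(t,u_q)\,j_q(\eta_t)\,dt&\ \toX\ 0,
\label{repl1}\\
N^{-d}\int_0^T\sum_{q\in E^k_N}g(t,u_q)\,s_q(\eta_t)^2\,dt
&\ \toX\ \int_{\Lambda_T}g\,\sigma(\rho).\label{repl2}
\end{align}
\end{proposition}

\begin{proof}
Let $Y_N$ be the left side of \eqref{repl1}, and let $a>0$. Apply Lemma
\ref{fk} with $a_q=\pm ag(t,u_q)$ on $\Gamma_N$ and $a_q=0$ on bonds. Since
$\sum_qa_q^2=O(N^{d-1})$, Chebyshev's inequality gives
$\rr(|Y_N|>\delta)\ge a\delta-C_0$. Letting $a\to\infty$ proves \eqref{repl1}.

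In \eqref{repl2} we may assume, by (R2), that $g$ vanishes near $\Gamma$. We
have $s_q^2=\eta(x)+\eta(x+e_k)-2\eta(x)\eta(x+e_k)$, and (R1) handles the
linear terms. It remains to prove that
\[
Y_N:=N^{-d}\int_0^T\sum_xg(t,x/N)\,\eta_t(x)\eta_t(x+e_k)\,dt
\ \toX\ \int_{\Lambda_T}g\rho^2 .
\]
Let $\iota$ be a continuous probability density with compact support in
$(0,1)^d$. For small $\ve>0$ put $\iota_\ve=\ve^{-d}\iota(\cdot/\ve)$ and
\[
\Phi_\ve(\mb W,\pi)=\int_0^T\!\!\iint g(t,u)\,\iota_\ve(u'-u)\,
\pi_t(du)\,\pi_t(du')\,dt .
\]
By (R1), $\Phi_\ve(X^N)\toX\Phi_\ve(X)$. Also
$\Phi_\ve(X)\to\int_{\Lambda_T}g\rho^2$ as $\ve\to0$.

The weights $p(z)=N^{-d}\iota_\ve(z/N)$, $z\in\bb Z^d$, have sum $1+o(1)$. For
each $z$ with $p(z)>0$, choose a lattice path $\Pi_z$ from $e_k$ to $z$ with
steps in $\{e_1,\dots,e_d\}$. It has at most $d\ve N$ bonds and does not visit
the origin. Since $\eta(x+e_k)-\eta(x+z)=\sum_{q\in x+\Pi_z}j_q$, we have
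\[
Y_N-\Phi_\ve(X^N)=N^{-d}\int_0^T\sum_qNa_qj_q\,dt+o(1),
\]
where the error is uniform and
\[
a_q(t,\eta)=\frac1N\sum_{(x,z):\,q\in x+\Pi_z}g(t,x/N)\,p(z)\,\eta(x).
\]
No site $x$ in this sum is an endpoint of $q$, so $a_q(t,\eta^q)=a_q(t,\eta)$.
Each $z$ occurs with at most $d\ve N$ sites $x$, so
$|a_q|\le2d\ve\|g\|_\infty$. Lemma \ref{fk} with the coefficients
$\pm a_q/\ve$ now gives
\[
\rr\big(|Y_N-\Phi_\ve(X^N)|>\delta\big)\ge\delta/\ve-C(g),
\]
with $C(g)$ independent of $\ve$. We conclude by (R2).
\end{proof}

\begin{corollary}\label{mart}
For $\mb V\in(C^{1,1})^d$ we have $N^{-d}\log M^{\mb V}_T\toX\hJ_{\mb V}(X)$.
\end{corollary}

\begin{proof}
The functions $\nabla_u\jn(u,\cdot)$, $u\in\oL$, form a compact family. Hence
(R1) gives $\sup_t\|K\pi^N_t-K\rho_t\|_\infty\toX0$. In \eqref{expand} we may
therefore replace $K\pi^N$ by $K\rho$, which is a deterministic continuous
function of $(t,u)$. Now apply Proposition \ref{repl} to the two sums in
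\eqref{expand}, and (R1) to the other terms of \eqref{logM} and
\eqref{expand}.
\end{proof}

\section{Properties of the rate functional}\label{sec4}

We describe a path through the field $\mb m=\dot{\mb W}+\nabla\rho$, of which
it is an affine and Lipschitz function.

\subsection{Representation}
Let $h\in H^1(\Lambda)\cap C(\oL)$ be the harmonic function equal to $b$ on
$\Gamma$. For $\mb G\in C^1(\oL)^d$ and $\phi\in H^1_0(\Lambda)$,
\begin{equation}\label{green}
\int_\Gamma b\,\mb n_1G_1\,dS=\la h,\nabla\cdot\mb G\ra+\la\nabla h,\mb G\ra,
\qquad\la\nabla h,\nabla\phi\ra=0 .
\end{equation}

\begin{definition}
A path $X=(\mb W,\rho)\in\mf A_\gamma$ has \emph{excess current}
$\mb m\in L^2(\Lambda_T)^d$ if, for all $t\le T$ and $\mb G\in C^1(\oL)^d$,
\begin{equation}\label{excess}
\la\mb W_t,\mb G\ra=\int_0^t\big\{\la\rho_r-h,\nabla\cdot\mb G\ra
+\la\mb m_r-\nabla h,\mb G\ra\big\}dr .
\end{equation}
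It is \emph{driven by} a field $\mb U$ if
$\int_{\Lambda_T}\sigma(\rho)|\mb U|^2<\infty$ and it has excess current
$\sigma(\rho)(\mb U+K\rho)$.
\end{definition}

\begin{lemma}\label{rep}
Let $X\in\mf A_\gamma$ satisfy $\bb J_T(X)<\infty$. Then $X$ is driven by a
field $\mb U$ such that
$\frac12\int_{\Lambda_T}\sigma(\rho)|\mb U|^2=\bb J_T(X)$. If
$\bb J_T(X)=\hJ_{\mb V}(X)$ for some $\mb V\in(C^{1,1})^d$, one can take
$\mb U=\mb V$.
\end{lemma}

\begin{proof}
Optimizing over the multiples of a test field shows that the linear form
$\mb G\mapsto\mb L_{\mb G}(X)$ has norm $\sqrt{2\bb J_T(X)}$ with respect to
$L^2(\sigma(\rho)\,du\,dt)$. The Riesz theorem provides $\mb U$ of the same
norm with
\begin{equation}\label{riesz}
\mb L_{\mb G}(X)=\int_{\Lambda_T}\sigma(\rho)\,\mb U\cdot\mb G
\qquad\text{for all }\mb G\in(C^{1,1})^d.
\end{equation}
If $\mb V$ attains the supremum, differentiating
$a\mapsto\hJ_{\mb V+a\mb G}(X)$ at $0$ gives \eqref{riesz} with
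$\mb U=\mb V$. In that case
$\hJ_{\mb V}(X)=\frac12\int_{\Lambda_T}\sigma(\rho)|\mb V|^2$.

Let $y(t)$ be the difference of the two sides of \eqref{excess}, with
$\mb m=\sigma(\rho)(\mb U+K\rho)$. Apply \eqref{riesz} to
$\varphi(t)\mb G(u)$ and use \eqref{green}. This gives
\begin{equation}\label{dubois}
y(T)\varphi(T)=\int_0^Ty\,\varphi'\,dt\qquad\text{for all }\varphi\in C^1([0,T]).
\end{equation}
So $y(T)=0$ and $y=0$ almost everywhere. By right continuity, $y\equiv0$.
\end{proof}

\subsection{The linear equation}
Fix an orthonormal basis of $L^2(\Lambda)$ made of Dirichlet eigenfunctions
\[
\phi(u)=\sin\big(n\pi(u_1+1)/2\big)\,\psi(u_2,\dots,u_d),\qquad
-\Delta\phi=\lambda\phi,
\]
where $n\ge1$ and $\psi$ is a real Fourier mode. All eigenvalues $\lambda$
exceed $1$, and the fields $\nabla\phi/\sqrt\lambda$ are orthonormal. If $X$
has excess current $\mb m$, then \eqref{cont}, \eqref{green} and
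\eqref{excess} give, for all $\phi$ and $t$,
\begin{equation}\label{modes}
\la\rho_t-\gamma,\phi\ra=\int_0^t\big\{-\lambda\la\rho_r-h,\phi\ra
+\la\mb m_r,\nabla\phi\ra\big\}dr .
\end{equation}

\begin{lemma}\label{linear}
{\rm(a)} Let $\rho:[0,T]\to\mc F^1$ and $\mb m\in L^2(\Lambda_T)^d$ satisfy
\eqref{modes}. Then there is a unique $\mb W$ such that $(\mb W,\rho)$ belongs
to $\mf A_\gamma$ and has excess current $\mb m$. This path is continuous.

{\rm(b)} If $X$ and $X'$ have excess currents $\mb m$ and $\mb m'$, then for
all $t\le T$
\[
\|\rho_t-\rho'_t\|_2^2+\|\mb W_t-\mb W'_t\|_2^2
\le C\int_0^t\|\mb m_r-\mb m'_r\|_2^2\,dr .
\]
\end{lemma}

\begin{proof}
(a) Put $z_t=\int_0^t(\rho_r-h)\,dr$. Equation \eqref{modes} reads
\begin{equation}\label{z}
\sqrt\lambda\,\la z_t,\phi\ra=\frac{\la\gamma-\rho_t,\phi\ra}{\sqrt\lambda}
+\Big\la\int_0^t\mb m_r\,dr,\frac{\nabla\phi}{\sqrt\lambda}\Big\ra .
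\end{equation}
By Bessel's inequality, $z_t$ is bounded in $H^1_0(\Lambda)$. Hence
\eqref{excess} is equivalent to
\begin{equation}\label{W}
\mb W_t=\int_0^t(\mb m_r-\nabla h)\,dr-\nabla z_t .
\end{equation}
The resulting path $(\mb W,\rho)$ is bounded in $L^2$, and it is weakly
continuous by \eqref{excess} and \eqref{modes}. It satisfies \eqref{cont} for
$G=\phi$, hence for all $G\in H^1_0(\Lambda)$.

(b) Solving \eqref{modes} and applying the Cauchy--Schwarz inequality gives
\[
\la\rho_t-\rho'_t,\phi\ra^2
=\Big(\int_0^te^{-\lambda(t-r)}\la\mb m_r-\mb m'_r,\nabla\phi\ra\,dr\Big)^2
\le\frac12\int_0^t\Big\la\mb m_r-\mb m'_r,\frac{\nabla\phi}{\sqrt\lambda}\Big\ra^2dr .
\]
Summing over $\phi$ bounds $\rho_t-\rho'_t$. The bound on $\mb W_t-\mb W'_t$
then follows by taking differences in \eqref{z} and \eqref{W}.
\end{proof}

\section{Large deviations upper bound for the empirical current}\label{sec5}

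For $X\in\mc D$ define the local rate
\[
I(X)=\sup\big\{\rr(X^N\in O):\ O\text{ open},\ X\in O\big\}.
\]
The sets $\{I>a\}$ are open, so $I$ is lower semicontinuous. At this point $I$
might depend on $\bb S$. In this section we prove $I\ge\mc J^\gamma_T$, and in
the next one the reverse inequality.

\subsection{The set $\mf A_\gamma$ and exponential tightness}

\begin{lemma}\label{tight}
For every $A>0$ there is a compact set $\mc K_A\subset\mc X$ such that
$\rr(X^N\notin O)\ge A$ for every open set $O\supset\mc K_A$. Moreover,
$I\ge A$ outside $\mc K_A$.
\end{lemma}

\begin{proof}
By Lemma \ref{tv}, choose $R$ with $\rr(Z^N_*>R)\ge A$. Let
$\mb G\in C^1(\oL)^d$ and $a,\zeta,\delta>0$. Doob's inequality for
$M^{a\mb G}_t/M^{a\mb G}_r$ and \eqref{Abound} give, for each $r$,
\[
\bb P\Big(\sup_{r\le t\le r+\delta}\la\mb W^N_t-\mb W^N_r,\mb G\ra>\zeta\Big)
\le\exp\big\{N^d\big(\delta\,C(a\mb G)-a\zeta\big)\big\}.
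\]
Let $(\mb G_i)$ be a sequence in $C^1(\oL)^d$ which is dense in $C(\oL)^d$.
Apply the last bound to $\pm\mb G_i$ on consecutive time intervals, taking
first $a$ large and then $\delta$ small. We find numbers $\delta_n>0$ such
that $\rr(\omega_n(\mb W^N)>1/n)\ge A$, where
\[
\omega_n(\mb W)=\max_{i\le n}\ \sup_{|t-r|\le\delta_n}
|\la\mb W_t-\mb W_r,\mb G_i\ra| .
\]
Define
\begin{align*}
\mc K_A&=\{X\in\mc X\cap\mc D_R:\ \omega_l(\mb W)\le1/l\text{ for all }l\},\\
B_{N,n}&=\{Z^N_*\le R,\ \omega_l(\mb W^N)\le1/l\text{ for all }l\le n\}.
\end{align*}
For each $n$ we have $\rr(B_{N,n}^c)\ge A$.

Let $N_n\to\infty$, and let $(\mb W_n,\pi_n)$ be a value taken by $X^{N_n}$ on
the event $B_{N_n,n}$. We claim that a subsequence converges to a point of
$\mc K_A$. By the Arzel\`a--Ascoli argument, a subsequence of $\mb W_n$
converges to a continuous path $\mb W$, with total variation at most $R$ and
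with $\omega_l(\mb W)\le1/l$ for all $l$. For $G\in C^1_0(\oL)$, conservation
of particles gives
\begin{align*}
\la\pi^N_t-\pi^N_0,G\ra
&=N^{-d}\sum_k\sum_{q\in E^k_N}\big[G(u_q+e_k/N)-G(u_q)\big]W^q_t\\
&=\la\mb W^N_t,\nabla G\ra+o(1)\,Z^N_t .
\end{align*}
The boundary part of $\mb W^N$ is absorbed in the error because $w_q=\sqrt N$
on $\Gamma_N$. Thus
$\la\pi_{n,t},G\ra\to\la\gamma,G\ra+\la\mb W_t,\nabla G\ra$ uniformly in $t$.
By the exclusion rule,
$\limsup_n\sup_t|\la\pi_{n,t},G\ra|\le\|G\|_{L^1}$ for all $G\in C(\oL)$.
Since $C^1_0(\oL)$ is dense in $L^1$, the paths $\pi_n$ converge to a
continuous $\mc F^1$-valued path, and \eqref{cont} holds. This proves the
claim. The same argument applies to sequences in $\mc K_A$, so $\mc K_A$ is
compact.

Let $O\supset\mc K_A$ be open. By the claim, there is $n$ such that
$B_{N,n}\subset\{X^N\in O\}$ for all $N\ge n$. Hence
$\rr(X^N\notin O)\ge A$. Finally, $\mc K_A$ and any point outside it have
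disjoint neighbourhoods, which gives the last assertion.
\end{proof}

\subsection{The energy estimate and the upper bound}

\begin{proposition}\label{upper}
We have $I\ge\mc J^\gamma_T$ on $\mc D$.
\end{proposition}

\begin{proof}
Let $I(X)<\infty$. By Lemma \ref{tight}, $X\in\mc X$. We first observe that
\begin{equation}\label{cheb}
Y_N\toX y\quad\text{and}\quad\bb E\,e^{N^dY_N}\le e^{cN^d}
\qquad\text{imply}\qquad I(X)\ge y-c .
\end{equation}
Indeed,
$\bb P(X^N\in O)\le\bb P(X^N\in O,\,|Y_N-y|>\delta)+e^{N^d(c-y+\delta)}$.

By Corollary \ref{mart} and \eqref{cheb}, $I(X)\ge\hJ_{\mb V}(X)$ for every
$\mb V$. Hence $I(X)\ge\bb J_T(X)$.

Next let $H\in C^\infty_c(\Lambda_T)$. A summation by parts, (R1) and
\eqref{repl2} give
\[
N^{-d}\int_0^T\sum_{q\in E^k_N}\big(NHj_q-H^2s_q^2\big)dt
\ \toX\ \int_{\Lambda_T}\big\{\rho\,\partial_kH-\sigma(\rho)H^2\big\}.
\]
By Lemma \ref{fk} and \eqref{cheb}, the right side is at most $I(X)+C_0$. So
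$\mc Q(\rho)\le d\,(I(X)+C_0)<\infty$, and
$\mc J^\gamma_T(X)=\bb J_T(X)\le I(X)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Take $\bb S=\bb N$. Let $\mc C$ be closed and let
$0<A<\inf_{\mc C}\mc J^\gamma_T$. By Proposition \ref{upper}, the compact set
$\mc C\cap\mc K_A$ is covered by finitely many open sets $O_i$ with
$\rr(X^N\in O_i)\ge A$. Lemma \ref{tight}, applied to
$O=\mc C^c\cup\bigcup_iO_i$, gives $\rr(X^N\in\mc C)\ge A$.
\end{proof}

\section{Large deviations lower bound for the empirical current}\label{sec6}

We shall prove that $I(X)\le\frac12\int_{\Lambda_T}\sigma(\rho)|\mb U|^2$
whenever $X$ is driven by $\mb U$. Only the first lemma involves the particle
system.

\begin{lemma}\label{exposed}
For every $\mb V\in(C^{1,1})^d$ there is a path $X$, driven by $\mb V$, with
$I(X)=\frac12\int_{\Lambda_T}\sigma(\rho)|\mb V|^2$.
\end{lemma}

\begin{proof}
Write $M=M^{\mb V}_T$. By \eqref{Abound}, $M^2\le e^{cN^d}M^{2\mb V}_T$ for
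some $c=c(\mb V)>0$, so $\bb EM^2\le e^{cN^d}$. Put $A=c+1$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{negl}
\rr(B_N)\ge A\qquad\text{implies}\qquad\bb E[M;B_N]\to0 .
\end{equation}

Suppose that $I>\hJ_{\mb V}$ everywhere on $\mc K_A$. By Corollary \ref{mart},
for each $X\in\mc K_A$ there are $\delta>0$ and an open set $O_X\ni X$ such
that
\begin{gather*}
\rr(X^N\in O_X)\ge\hJ_{\mb V}(X)+2\delta,\\
\rr\big(X^N\in O_X,\ N^{-d}\log M>\hJ_{\mb V}(X)+\delta\big)\ge A .
\end{gather*}
These bounds and \eqref{negl} give $\bb E[M;X^N\in O_X]\to0$. Finitely many
sets $O_X$ cover $\mc K_A$; call their union $O$. By Lemma \ref{tight} and
\eqref{negl}, $\bb E[M;X^N\notin O]\to0$ as well. This contradicts
$\bb EM=1$.

So some $X\in\mc K_A$ satisfies $I(X)\le\hJ_{\mb V}(X)$. By Proposition
\ref{upper}, $\hJ_{\mb V}(X)\le\bb J_T(X)\le I(X)$. The three numbers are
therefore equal, and Lemma \ref{rep} concludes the proof.
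\end{proof}

\begin{lemma}\label{bounded}
Let $X$ be driven by a field $\mb V$ with
$\int_0^T\|\mb V_t\|_\infty^2\,dt<\infty$. Then
$I(X)\le\frac12\int_{\Lambda_T}\sigma(\rho)|\mb V|^2$.
\end{lemma}

\begin{proof}
Choose smooth fields $\mb V^n\to\mb V$ in $L^2(\Lambda_T)^d$. Let
$X_n=(\mb W^n,\rho^n)$ be the paths given by Lemma \ref{exposed}. The excess
currents of $X_n$ and $X$ satisfy
\[
\mb m^n-\mb m=\sigma(\rho^n)\big[\mb V^n-\mb V+K(\rho^n-\rho)\big]
+\big[\sigma(\rho^n)-\sigma(\rho)\big](\mb V+K\rho).
\]
Put $D_n(t)=\int_0^t\|\mb m^n_r-\mb m_r\|_2^2\,dr$. Since $\sigma$ is bounded
and Lipschitz, Lemma \ref{linear}(b) gives
\[
D_n(t)\le C\|\mb V^n-\mb V\|^2_{L^2(\Lambda_T)}
+C\int_0^t\big(1+\|\mb V_r\|^2_\infty\big)D_n(r)\,dr .
\]
By Gronwall's lemma, $D_n(T)\to0$. Hence $X_n\to X$ in $L^2(\Lambda)$,
uniformly in time, and in particular in $\mc D$. As $I$ is lower
semicontinuous,
\[
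I(X)\le\lim_n\frac12\int_{\Lambda_T}\sigma(\rho^n)|\mb V^n|^2
=\frac12\int_{\Lambda_T}\sigma(\rho)|\mb V|^2 .\qedhere
\]
\end{proof}

We now introduce the regularization. Let $(B_t)$ be the Brownian motion on
$\oL$ with generator $\Delta$, reflected at $\Gamma$, and let $\tau$ be its
hitting time of $\Gamma$. The Neumann and Dirichlet heat semigroups are
\[
\widetilde P_tf(u)=\mathrm E_u[f(B_t)],\qquad
P_tf(u)=\mathrm E_u[f(B_t);\tau>t].
\]
Both are strongly continuous semigroups of symmetric contractions of $L^2$,
and both are bounded from $L^2$ to $L^\infty$ for $t>0$. For $f\in\mc F^1$ and
$\mb g\in L^2(\Lambda)^d$ put
\begin{align*}
S_tf&=h+P_t(f-h)=P_tf+\mathrm E_\cdot[b(B_\tau);\tau\le t],\\
\mb P_t\mb g&=(\widetilde P_tg_1,P_tg_2,\dots,P_tg_d).
\end{align*}
The two expressions for $S_tf$ agree by the Markov property, since
$h(u)=\mathrm E_u[b(B_\tau)]$. The second shows that $S_tf\in\mc F^1$. For a
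basis function $\phi$, the derivative $\partial_1\phi$ is a Neumann
eigenfunction with the same eigenvalue $\lambda$. The other derivatives lie in
the Dirichlet eigenspace of $\lambda$. Therefore
\begin{equation}\label{commute}
\mb P_t\nabla\phi=e^{-\lambda t}\nabla\phi .
\end{equation}

For $a\in[0,1]$ and $\mb w\in\bb R^d$ let
\[
\Psi(a,\mb w)=\frac{|\mb w|^2}{\sigma(a)}
=\sup_{\xi\in\bb R^d}\big\{2\xi\cdot\mb w-\sigma(a)|\xi|^2\big\},
\]
with the convention $0/0=0$. This function is convex because $\sigma$ is
concave. Finally, put $\sigma_0=\min_\Gamma\sigma(b)>0$ and
$\kappa_\ve(u)=\mathrm P_u(\tau\le\ve)$. Then $\kappa_\ve\to0$ pointwise in
$\Lambda$ as $\ve\to0$. For fixed $\ve>0$ we have $\inf\kappa_\ve>0$, since a
displacement of size $2$ of the free motion in the first coordinate forces a
visit to $\Gamma$.

\begin{lemma}\label{jensen}
For $f\in\mc F^1$, $\mb g\in L^2(\Lambda)^d$ and $\ve>0$, we have
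$\sigma(S_\ve f)\ge\sigma_0\kappa_\ve$ and
\[
\int_\Lambda\Psi(S_\ve f,\mb P_\ve\mb g)\le\int_\Lambda\Psi(f,\mb g)
+\frac1{\sigma_0}\int_\Lambda\kappa_\ve|\mb g|^2 .
\]
\end{lemma}

\begin{proof}
The pair $(S_\ve f,\mb P_\ve\mb g)(u)$ is the $\mathrm P_u$-mean of the random
vector equal to
\[
\big(f(B_\ve),\mb g(B_\ve)\big)\ \text{ on }\{\tau>\ve\},\qquad
\big(b(B_\tau),g_1(B_\ve)e_1\big)\ \text{ on }\{\tau\le\ve\}.
\]
Jensen's inequality for $\sigma$ gives the first assertion. Jensen's
inequality for $\Psi$ gives
\[
\Psi(S_\ve f,\mb P_\ve\mb g)\le P_\ve\Psi(f,\mb g)
+\sigma_0^{-1}(\widetilde P_\ve-P_\ve)|\mb g|^2 .
\]
Integrate over $\Lambda$, using the symmetry of the two kernels, $P_\ve1\le1$
and $(\widetilde P_\ve-P_\ve)1=\kappa_\ve$.
\end{proof}

\begin{proposition}\label{dens}
If $X$ is driven by $\mb U$, then
$I(X)\le\frac12\int_{\Lambda_T}\sigma(\rho)|\mb U|^2$.
\end{proposition}

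\begin{proof}
Let $\mb m=\sigma(\rho)(\mb U+K\rho)$. Expanding the square gives
\begin{equation}\label{split}
\int_{\Lambda_T}\sigma(\rho)|\mb U|^2=\int_{\Lambda_T}\Psi(\rho,\mb m)
+\int_{\Lambda_T}\big\{\sigma(\rho)|K\rho|^2-2\,\mb m\cdot K\rho\big\}.
\end{equation}
The last integral is continuous under $L^2(\Lambda_T)$ convergence of
$(\rho,\mb m)$. For $0<\ve<T$ define
\[
(\rho^\ve_t,\mb m^\ve_t)=
\begin{cases}
(S_t\gamma,\ 0)&\text{if }0\le t\le\ve,\\
(S_\ve\rho_{t-\ve},\ \mb P_\ve\mb m_{t-\ve})&\text{if }\ve<t\le T.
\end{cases}
\]

This pair satisfies \eqref{modes}. To see it, note that \eqref{modes} says
that $y(t)=\la\rho_t-h,\phi\ra$ is the absolutely continuous solution of
\[
y'=-\lambda y+\la\mb m_t,\nabla\phi\ra,\qquad y(0)=\la\gamma-h,\phi\ra .
\]
The function $\la\rho^\ve_t-h,\phi\ra$ equals $e^{-\lambda t}y(0)$ for
$t\le\ve$ and $e^{-\lambda\ve}y(t-\ve)$ for $t\ge\ve$. By \eqref{commute} and
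the symmetry of $\mb P_\ve$, it solves the same problem with $\mb m^\ve$ in
place of $\mb m$.

Lemma \ref{linear}(a) thus provides a path $X_\ve=(\mb W^\ve,\rho^\ve)$ with
excess current $\mb m^\ve$. Time translations and the two semigroups are
strongly continuous, so $\mb m^\ve\to\mb m$ in $L^2(\Lambda_T)^d$. By Lemma
\ref{linear}(b), $X_\ve\to X$ in $L^2(\Lambda)$, uniformly in time.

The path $X_\ve$ is driven by
$\mb V^\ve=\mb m^\ve/\sigma(\rho^\ve)-K\rho^\ve$, where the quotient is $0$
for $t\le\ve$. For $t>\ve$ we have
\[
\sigma(\rho^\ve_t)\ge\sigma_0\inf\kappa_\ve>0,\qquad
\|\mb m^\ve_t\|_\infty\le C(\ve)\|\mb m_{t-\ve}\|_2 .
\]
So Lemma \ref{bounded} applies to $X_\ve$. By Lemma \ref{jensen},
\[
\int_{\Lambda_T}\Psi(\rho^\ve,\mb m^\ve)\le\int_{\Lambda_T}\Psi(\rho,\mb m)
+\frac1{\sigma_0}\int_{\Lambda_T}\kappa_\ve|\mb m|^2,
\]
and the last term tends to $0$ by dominated convergence. Using \eqref{split}
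for $X_\ve$ and for $X$, we conclude that
\[
I(X)\le\liminf_{\ve\to0}I(X_\ve)
\le\limsup_{\ve\to0}\frac12\int_{\Lambda_T}\sigma(\rho^\ve)|\mb V^\ve|^2
\le\frac12\int_{\Lambda_T}\sigma(\rho)|\mb U|^2 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{rep} and Propositions \ref{dens} and \ref{upper},
\[
I\le\bb J_T\le\mc J^\gamma_T\le I\qquad\text{on }\mf A_\gamma .
\]
Outside $\mf A_\gamma$, both $I$ and $\mc J^\gamma_T$ are infinite. Hence
$\mc J^\gamma_T=\bb J_T$ on $\mf A_\gamma$, and $\mc J^\gamma_T=I$ on $\mc D$
for every choice of $\bb S$. In particular $\mc J^\gamma_T$ is lower
semicontinuous. The level set $\{\mc J^\gamma_T\le a\}$ is a closed subset of
$\mc K_{a+1}$, so it is compact.

Let $\mc U$ be open. Choose $\bb S$ along which
$N^{-d}\log\bb P(X^N\in\mc U)$ tends to its lower limit. For every
$X\in\mc U$, the definition of $I$ gives
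\[
\liminf_{N\to\infty}N^{-d}\log\bb P(X^N\in\mc U)=-\rr(X^N\in\mc U)
\ge-I(X)=-\mc J^\gamma_T(X).\qedhere
\]
\end{proof}

\section{Large deviations for the empirical density}\label{sec7}

We deduce Theorem \ref{density} by contraction, as in \cite{bdgjl,m}. The
projection $(\mb W,\pi)\mapsto\pi$ is continuous, and $\mc J^\gamma_T$ has
compact level sets. It is therefore enough to show that
\[
\inf_{\mb W}\mc J^\gamma_T(\mb W,\pi)=\mc I^\gamma_T(\pi).
\]

Suppose first that $\mc J^\gamma_T(\mb W,\rho)<\infty$. Then
$(\mb W,\rho)\in\mf A_\gamma$ and $\mc Q(\rho)<\infty$. If $F\in C^{1,2}_0$ is
a smooth function of time with values in $C^2_0(\oL)$, then \eqref{cont} gives
$\ell_F(\rho)=\mb L_{\nabla F}(\mb W,\rho)$. Such functions are dense in
$C^{1,2}_0$, by mollification in time. Hence
$\mc I^\gamma_T(\rho)\le\mc J^\gamma_T(\mb W,\rho)$.

Suppose now that $\mc I^\gamma_T(\rho)<\infty$. As in Lemma \ref{rep}, the
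Riesz theorem gives a field $\mb U$ such that
\[
\frac12\int_{\Lambda_T}\sigma(\rho)|\mb U|^2=\mc I^\gamma_T(\rho),\qquad
\ell_F(\rho)=\int_{\Lambda_T}\sigma(\rho)\,\mb U\cdot\nabla F
\quad\text{for all }F\in C^{1,2}_0 .
\]
Put $\mb m=\sigma(\rho)(\mb U+K\rho)$ and take $F=\varphi(t)\phi(u)$. By
\eqref{green}, the difference $y(t)$ of the two sides of \eqref{modes}
satisfies \eqref{dubois}, so it vanishes. Lemma \ref{linear}(a) then gives
$\mb W$ such that $(\mb W,\rho)$ is driven by $\mb U$. By Proposition
\ref{dens},
$\mc J^\gamma_T(\mb W,\rho)=I(\mb W,\rho)\le\mc I^\gamma_T(\rho)$. \qed

\end{document}
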